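\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Un}{\operatorname{U}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\X}{\mathfrak X}
\newcommand{\Tor}{\mathbb T}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Action of the Over-relaxation Group]
{Ergodicity of the Over-relaxation Group on the Energy Levels of a Spin System}
\author{Claude}
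\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the energy of a finite system of unit spins in $\R^N$.
Reflecting one spin about its local field preserves $H$. These
reflections are the moves of the microcanonical over-relaxation
algorithm, and they generate a group $\Gamma$. We study whether $\Gamma$
is ergodic on the level sets of $H$.

For the $XY$ model and for $\Un(1)$ gauge theory on periodic lattices we
show that, at every energy, an invariant measurable function is constant
on each connected component of the level set. For every $N\ge3$ we show
that $\Gamma$ is ergodic on every regular level of the $\Or(N)$
ferromagnet on a large ball of integer radius in $\Z^d$, $d\ge2$. For
$N\ge3$ on periodic lattices, and for $\SU(2)$ gauge theory, we obtain
ergodicity on each component once a single spin is also resampled at
fixed energy.
\end{abstract}

\maketitle
\tableofcontents

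\section{Introduction}

Let $V$ be the vertex set of a finite connected graph, let $N\ge2$, and
let $M=(S^{N-1})^V$. The energy of a configuration $\omega=(s_i)\in M$ in
the $\Or(N)$ \emph{model} is
\[
H(\omega)=-\sum_{i\sim j}J_{ij}\,s_i\cdot s_j ,
\]
where the sum is over edges and the couplings $J_{ij}$ are non-zero real
numbers. The cases $N=2$ and $N=3$ are the $XY$ model and the Heisenberg
model. The spin $s_i$ enters $H$ through the term $-s_i\cdot h_i$, where
the \emph{local field} $h_i$ depends only on the other spins. Hence $H$
is preserved by the involution
\begin{equation}\label{E:sigma}
\sigma_i:\quad s_i\longmapsto 2\,\frac{s_i\cdot h_i}{|h_i|^2}\,h_i-s_i ,
\end{equation}
which fixes the other spins. Let $\Gamma$ be the group generated by the
$\sigma_i$. It acts, off a null set, on the level set
\[
\Sigma_E=\{\omega\in M\mid H(\omega)=E,\ dH(\omega)\neq0\},
\]
and it preserves the microcanonical measure $\mu=d\mathrm{vol}/dH$. The
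same definitions apply to the more general \emph{spin systems} of
\S\ref{SS:systems}, which include $\Un(1)$ and $\SU(2)$ lattice gauge
theory.

The involutions \eqref{E:sigma} are the \emph{over-relaxation} moves of
Creutz~\cite{Creutz} and Brown--Woch~\cite{BW}, which go back to
Adler~\cite{Adler}. They are a standard tool for simulating spin systems
and gauge fields. Since they conserve energy, the most one can ask is
that they sample $\mu$. Cruz, Fern\'andez, I\~niguez and
Taranc\'on~\cite{CFIT} pointed out in 1996 that there was no proof of
this ergodicity, and tested it numerically on the $XY$ model. Nurdin and
Schotte~\cite{NS} asked whether one can simulate that model with
over-relaxation alone. Our first result settles the ergodicity question
for planar spins, when the sites are updated in random order.

A spin system is \emph{roomy} if the neighborhoods of two adjacent sites
never meet all of the bonds (see \S\ref{SS:systems}).

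\begin{mainA}
Let $N=2$.
\begin{enumerate}
\item Consider a roomy spin system in which every site has degree at
least $3$. For every $E$, each $\Gamma$-invariant measurable function on
$\Sigma_E$ is constant almost everywhere on each connected component.
This applies, with arbitrary non-zero couplings and $L\ge4$, to the $XY$
model on $(\Z/L)^d$ for $d\ge2$, and to $\Un(1)$ gauge theory on
$(\Z/L)^d$ for $d\ge3$.
\item Consider the $XY$ model on $(\Z/L)^d$, with $d\ge2$, $L\ge4$ even
and all couplings equal to $1$. One can choose at most one component
$\Sigma_E^*$ of each level so that the following holds. The group
$\Gamma$ preserves $\Sigma_E^*$ and is ergodic on it. For every positive
temperature and every $K$, the complement of $\bigcup_E\Sigma_E^*$ has
Gibbs probability at most $\exp(-KL^d)$ when $L$ is large.
\end{enumerate}
\end{mainA}

For $N=2$ the product of two adjacent involutions rotates a family of
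invariant curves. For $N\ge3$ no such structure is known on a typical
edge. We show that it is enough to have one integrable edge in the whole
graph, and that an edge ending in a \emph{leaf} (a vertex of degree one)
is integrable.

\begin{mainB}
Let $N\ge3$, and consider the $\Or(N)$ model with positive couplings.
Suppose that the graph has a leaf whose neighbor has degree at least $3$,
and a vertex at distance at least $N+3$ from this leaf.
\begin{enumerate}
\item For every $E$, each $\Gamma$-invariant measurable function on
$\Sigma_E$ is constant almost everywhere on each connected component.
\item If the graph is bipartite, then $\Gamma$ is ergodic on $\Sigma_E$
for every regular value $E$, and so for all but finitely many $E$.
\end{enumerate}
Both parts apply to the ball $\{z\in\Z^d\mid |z|\le R\}$, for $d\ge2$ and
every integer $R\ge(N+3)/2$.
\end{mainB}

The leaf of the ball is $(R,0,\dots,0)$. Theorem~B rests on the next
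result, which needs no leaf.

\begin{mainC}
Let $N\ge3$. Consider a roomy spin system and a site $o$ of degree at
least $2$. Let $f$ be a $\Gamma$-invariant measurable function on
$\Sigma_E$ which agrees almost everywhere with a function of the spins
other than $s_o$. Then $f$ is constant almost everywhere on each
connected component.
\end{mainC}

\begin{remark}
Theorem~C applies to the $\Or(N)$ model $(d\ge2)$ and to $\SU(2)$ gauge
theory $(d\ge3)$ on $(\Z/L)^d$, $L\ge4$. It says that over-relaxation
becomes ergodic on each component if one fixed spin, or link, is
occasionally resampled at constant energy.
\end{remark}

We have not been able to remove this last resampling on a periodic
lattice.

\begin{conjecture}
Part (1) of Theorem~B holds for the $\Or(N)$ model on $(\Z/L)^d$, for
$d\ge2$ and $L$ large.
\end{conjecture}

All of our results concern the group $\Gamma$, and hence the algorithm
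with randomly chosen sites (Corollary~\ref{C:scan}). They say nothing
about the single transformation given by a sweep in a fixed order.

\section{Background and Motivation}

This section fixes the class of systems, recalls earlier work, and
reduces ergodicity to a statement about pairs of spins.

\subsection{Spin Systems}\label{SS:systems}
A \emph{spin system} consists of a finite set $V$ of \emph{sites}, a
family of subsets $b\subset V$ called \emph{bonds}, and an energy
\[
H=-\sum_b J_b\,\Phi_b ,\qquad J_b\neq0,
\]
on $M=(S^{N-1})^V$. Two sites are \emph{adjacent} if they lie in a common
bond. We require the following.
\begin{itemize}
\item Each bond has at least two sites, two bonds share at most one site,
and the adjacency graph is connected.
\item $\Phi_b$ is multilinear in the spins of $b$. If all of these except
$s_i$ and $s_j$ are given unit values, then $\Phi_b=s_i\cdot Os_j$ for
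some $O\in\Or(N)$.
\end{itemize}
The \emph{degree} of a site is the number of bonds containing it. The
system is \emph{roomy} if, for any adjacent $i$ and $j$, some bond is
disjoint from every bond that contains $i$ or $j$.

In the $\Or(N)$ model the bonds are the edges. In gauge theory the sites
are the links and the bonds are the plaquettes. The spins are then unit
complex numbers or unit quaternions, and
$\Phi_b=\operatorname{Re}(s_1s_2\bar s_3\bar s_4)$. On $(\Z/L)^d$ with
$L\ge4$ these systems are roomy, for $d\ge2$ and $d\ge3$ respectively. To
see this, translate the bond containing $i$ and $j$ by two steps in a
direction perpendicular to it.

The local field is
\begin{equation}\label{E:field}
h_i=\sum_{b\ni i}J_b\,w_b ,
\end{equation}
where $w_b$ is a unit vector depending on the spins of
$b\setminus\{i\}$. These sets of spins are disjoint, and $w_b$ is an
orthogonal image of any one of its spins. Hence $(w_b)_{b\ni i}$ is a
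submersion onto a product of spheres.

Let $i,j$ be adjacent, and freeze all the other spins. Put $s=s_i$ and
$t=Os_j$. Up to a constant, $-H$ is
\begin{equation}\label{E:pair}
H_2(s,t)=J\,s\cdot t+u\cdot s+v\cdot t ,
\end{equation}
where $J\ne0$ and $u,v$ depend on the frozen spins. We always write
\[
q=Jt+u,\qquad p=Js+v .
\]
The involutions $\sigma_i,\sigma_j$ become the reflection $\sigma_s$ of
$s$ about the axis $q$ and the reflection $\sigma_t$ of $t$ about the
axis $p$.

\subsection{Earlier Work}
The evidence for ergodicity has been numerical. The experiments
of~\cite{CFIT} on the $XY$ model found that over-relaxation in random
order agrees with other microcanonical algorithms, while the sequential
sweep does not. Kanki, Loison and Schotte~\cite{KLS} simulated $XY$,
Heisenberg and $\Or(4)$ spins by over-relaxation alone. We know of no
earlier ergodicity theorem for these lattice models.

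One step in our proofs is classical. If an element of the group rotates
almost every curve of a fibration irrationally, then invariant functions
are constant on the fibers. Goldman~\cite{Goldman} used this for Dehn
twists on character varieties, and Goldman--Stantchev~\cite{GS} for
products of two quadratic reflections of a cubic surface.
Cantat~\cite{Cantat} and Cantat--Dujardin~\cite{CD1,CD2} developed it for
K3 surfaces and for the folding of pentagons. These are the closest
precedents for part (1) of Theorem~A. For $N=2$ the map
$\sigma_s\sigma_t$ is a Quispel--Roberts--Thompson map~\cite{QRT}.

\subsection{Locality}
Fix $E$ and write $\Sigma=\Sigma_E$. We need properties that hold almost
everywhere on this particular level. For $D\subset V$ put
$M_D=(S^{N-1})^D$.

\begin{lemma}\label{L:local}
Suppose that some bond is disjoint from $D$.
\begin{enumerate}
\item For any $\omega_D\in M_D$, the function $H$ is not constant on any
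non-empty open subset of $\{\omega_D\}\times M_{V\setminus D}$.
\item The preimage in $\Sigma$ of a null subset of $M_D$ is $\mu$-null.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be the bond. No other bond contains $b$, so the part of $H$ which
is odd in every spin of $b$ is $-J_b\Phi_b\not\equiv0$. Thus $H$ is not
constant on $\{\omega_D\}\times M_{V\setminus D}$, and (1) follows by
analyticity.

The projection $\Sigma\to M_D$ is a submersion wherever the partial
gradient $\nabla_{V\setminus D}H$ is non-zero. Suppose this gradient
vanished on a non-empty open subset of $\Sigma$. Then all motions of the
spins outside $D$ would be tangent to $\Sigma$ there, contrary to (1).
Being analytic, it is therefore non-zero almost everywhere. This gives
(2).
\end{proof}

From now on the system is roomy. Lemma~\ref{L:local} then applies to the
union of the bonds meeting an adjacent pair. In particular $h_i\neq0$ and
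$\nabla_iH\neq0$ almost everywhere on $\Sigma$. Each $\sigma_i$ preserves
$H$ and the volume of $M$, and so preserves $\mu$.

\subsection{Invariant Vector Fields}
It suffices to consider bounded functions $f$. We write $Xf=0$ in the
sense of distributions. This holds exactly when the local flow of $X$
preserves $f$ almost everywhere. A \emph{hypersurface} is a non-empty
embedded analytic submanifold of codimension one, not necessarily closed.

\begin{lemma}\label{L:wall}
Let $Q$ be an analytic manifold, let $f\in L^\infty(Q)$, and let $\X$ be
a family of analytic vector fields annihilating $f$. Suppose that no
hypersurface is tangent to all the fields of $\X$. Then $f$ is constant
almost everywhere on each component of $Q$.
\end{lemma}
\begin{proof}
Assume $Q$ is connected. The Lie algebra $\mathfrak L$ generated by $\X$
annihilates $f$. Let $Z$ be the analytic set where $\mathfrak L$ fails to
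span the tangent space. Then $f$ is locally constant off $Z$.

If $Z$ had interior, $\mathfrak L$ would have constant deficient rank on
some open set, and the Frobenius theorem would give a tangent
hypersurface. So $Z$ has positive codimension. By Nagano's
theorem~\cite{Nagano}, the rank of a Lie algebra of analytic vector
fields is constant along the trajectories of its elements. Hence the
flows of $\X$ preserve $Z$. They also preserve the set of points near
which $Z$ is a hypersurface, so this set is empty. Therefore $Z$ has
codimension at least two, and $Q\setminus Z$ is connected.
\end{proof}

\subsection{Free Sites and Free Pairs}
Let $A$ be a site or a pair of adjacent sites. An \emph{$A$-fiber} is a
fiber of the projection $\Sigma\to M_{V\setminus A}$. This projection is
a submersion almost everywhere, so Fubini's theorem applies to it. By
Sard's theorem, $\nabla_AH$ has no zero on almost every fiber.

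\begin{defin}
The set $A$ is \emph{free} for $f$ if $f$ is constant almost everywhere
on each component of almost every $A$-fiber.
\end{defin}

Let $\X_A$ be the family of vector fields $(YH)X-(XH)Y$, where each of
$X,Y$ is an infinitesimal rotation of a spin in $A$. These fields are
tangent to the $A$-fibers, and span their tangent spaces where
$\nabla_AH\ne0$. Thus $A$ is free if and only if $\X_A$ annihilates $f$.
In particular both sites of a free pair are free.

\begin{prop}\label{P:pairs}
Suppose that the free pairs for $f$ form a connected graph on $V$. If
$N=2$, suppose also that all degrees are at least $3$. Then $f$ is
constant almost everywhere on each component of $\Sigma$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:wall}, we must rule out a connected hypersurface
$K\subset\Sigma$ tangent to $\X_A$ for all free pairs $A$. Let $V_0$ be
the set of sites $i$ with $\nabla_iH\equiv0$ on $K$. Then $V_0\neq V$.
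After shrinking $K$, we have $\nabla_jH\neq0$ everywhere on $K$ for
$j\notin V_0$. Write $T_i$ for the tangent space of the $i$-th sphere.

Suppose $V_0$ is empty, and choose $n_i\in T_i$ with $dH(n_i)=1$. Then
$TK$ contains every $T_i\cap\ker dH$, and it contains $n_i-n_j$ for every
free pair. These vectors span $\ker dH=T\Sigma$, a contradiction.

Otherwise there is a free pair $\{i,j\}$ with $i\in V_0$ and
$j\notin V_0$. Along $K$ we have $T_i\subset TK$. So $s_i$ can be moved
in any direction within $K$, while remaining parallel to the fixed vector
$h_i$. Hence $h_i\equiv0$ on $K$.

If $N\ge3$, then $T_j\cap\ker dH$ is a non-zero subspace of $TK$. But
moving $s_j$ alone changes $h_i$, a contradiction.

Let $N=2$, and let $m\ge3$ be the degree of $i$. The sum \eqref{E:field}
is a submersion $(S^1)^m\to\R^2$ except where all the $w_b$ are parallel,
which happens in codimension $m-1\ge2$. Hence
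$\{h_i=0\}=Z\times M_{V\setminus D}$, where $D$ is the union of the bonds
at $i$ and $Z$ is an algebraic set of codimension at least $2$. Since $K$
has codimension $2$ in $M$, it contains a non-empty open subset of some
$\{\omega_D\}\times M_{V\setminus D}$. This contradicts
Lemma~\ref{L:local}(1).
\end{proof}

\section{Pairs of Planar Spins}\label{S:planar}

Let $N=2$. We show that every adjacent pair is free. If $|u|\ne|J|$ and
$|v|\ne|J|$, then $q$ and $p$ never vanish. In that case
$T=\sigma_s\sigma_t$ is an analytic diffeomorphism of $S^1\times S^1$.

\begin{lemma}\label{L:order}
If $|u|\ne|J|$ and $|v|\ne|J|$, then $T$ has infinite order.
\end{lemma}
\begin{proof}
In angular coordinates, $\sigma_s$ is $\arg s\mapsto2\arg q-\arg s$, and
similarly for $\sigma_t$. Let $\delta=1$ if $|u|<|J|$ and $\delta=0$
otherwise. Define $\delta'$ from $v$ in the same way. Then $T$ acts on
homology by
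\[
\begin{pmatrix}-1&2\delta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\2\delta'&-1\end{pmatrix}
=\begin{pmatrix}4\delta\delta'-1&-2\delta\\2\delta'&-1\end{pmatrix}.
\]
This matrix has infinite order unless $\delta=\delta'=0$.

So let $|u|,|v|>|J|$, and suppose that $T$ has finite order. Then $T^2$
preserves a Riemannian metric and the orientation. It has Lefschetz
number $0$, and it fixes the maxima of $H_2$. If it were not the
identity, its fixed points would be isolated and of index $1$. Hence
$T^2$ is the identity, so $\sigma_s$ and $\sigma_t$ commute.

Given $t$, put $s=\pm q/|q|$. Then $\sigma_s$ fixes $(s,t)$, and
therefore also $\sigma_t(s,t)=(s,t')$. Thus $t'-t$ is parallel to $s$. It
is also perpendicular to $p$. Hence either $s\cdot p=0$, or $t'=t$ and
$t$ is parallel to $p$. Now $s\cdot p=J\pm v\cdot q/|q|$ is a
non-constant analytic function of $t$. So for all but finitely many $t$,
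both vectors $\pm Jq/|q|+v$ are parallel to $t$. Adding them shows that
$v$ is parallel to all these $t$. This is impossible, since $v\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
Let $f$ be invariant and let $i,j$ be adjacent. Each of $u,v$ is a sum of
at least two terms as in \eqref{E:field}. So Lemma~\ref{L:order} applies
for almost all values of the frozen spins. For these values the periodic
points of $T$ form a null set, by analyticity.

Both involutions preserve $H_2$ and reverse the area form. Hence $T$
commutes with the Hamiltonian flow of $H_2$. It permutes the finitely
many circles of a regular level, and its first return to each circle is a
rotation. This rotation is irrational unless the circle consists of
periodic points.

By Lemma~\ref{L:local}, $\mu$-almost every configuration lies on a circle
with irrational rotation. So $\{i,j\}$ is free for $f$, and
Proposition~\ref{P:pairs} completes the proof.
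\end{proof}

\section{Propagation Along the Bonds}\label{S:propagate}

Let $N\ge3$. Almost every non-empty fiber of a single site is now a
connected sphere of dimension $N-2$. So a site is free exactly when $f$
agrees almost everywhere with a function of the other spins. We show that
this property passes from a site to its neighbors.

Call $e$ \emph{admissible} if it is a regular value of $H_2$ and neither
$p$ nor $q$ vanishes on $Q=H_2^{-1}(e)$. The function $H_2$ is constant
on $\{p=0\}$ and on $\{q=0\}$, and has finitely many critical values.
Hence all but finitely many $e$ are admissible.

\begin{prop}\label{P:propagate}
Let $u\ne0$ and let $e$ be admissible. Suppose that $f\in L^\infty(Q)$ is
invariant under $\sigma_t$ and depends only on $t$. Then $f$ is constant
almost everywhere on each component of $Q$.
\end{prop}
\begin{proof}
Write $\sigma_t(s,t)=(s,t')$, so that
\[
t+t'=\lambda p,\qquad
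\lambda=\frac{2\,t\cdot p}{|p|^2}=\frac{2\,t'\cdot p}{|p|^2}.
\]
Put $q'=Jt'+u$. Let $\pi,\pi':Q\to S^{N-1}$ be the maps given by $t$ and
$t'$. The function $f$ is annihilated by the fields $\X_s$ which move $s$
alone, and by their images under $\sigma_t$. By Lemma~\ref{L:wall}, it
suffices to rule out a hypersurface $K\subset Q$ tangent to both
families.

\emph{Step 1: the shape of $K$.}
The set where $s$ is parallel to $q$ consists of two graphs over the
$t$-sphere, so it has dimension $N-1\le2N-4=\dim K$. If it contained an
open subset of $K$, then $H_2$ would be constant on an open piece of a
graph. Since $\nabla_sH_2=0$ there, that piece would consist of critical
points, and $e$ would not be regular. The same applies to $q'$.

After shrinking $K$, we may therefore assume that $s$ is parallel to
neither $q$ nor $q'$. Then $\pi$ and $\pi'$ are submersions along $K$,
and the two families span $\ker d\pi$ and $\ker d\pi'$. Locally
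$K=\pi^{-1}(C)$ for a hypersurface $C\subset S^{N-1}$, and
\[
d\pi(\ker d\pi')\subset T_tC .
\]

\emph{Step 2: a vector normal to $C$.}
A vector of $\ker d\pi'$ has $\delta t'=0$ and $\delta s\perp s,q'$.
Differentiating $t=\lambda p-t'$ gives
\[
\delta t=\frac{2J}{|p|^2}
\bigl((t\cdot p)\,\delta s-(t\cdot\delta s)\,p\bigr).
\]
Where $(t\cdot p)(s\cdot p)\ne0$, the map $\delta s\mapsto\delta t$ is
injective. Its image is then all of $T_tC$. The vector
\[
\xi=(s\cdot p)\,q'-k\,s,\qquad k=q'\cdot p=Je+u\cdot v,
\]
is perpendicular to $p$ and to $\delta s$, and hence to $T_tC$. Let
$\zeta\in T_tC$. Since $\zeta\cdot t=0$, we have
$\zeta\cdot q'=J\lambda\,\zeta\cdot p+\zeta\cdot u$. The equation
$\zeta\cdot\xi=0$ therefore reads
\begin{equation}\label{E:degree}
2J\,(s\cdot p)(t\cdot p)(\zeta\cdot p)
=|p|^2\bigl(k\,\zeta\cdot s-(s\cdot p)\,\zeta\cdot u\bigr).
\end{equation}

\emph{Step 3: the choice of $t$ and $\zeta$.}
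Since $u\neq0$, at most two values of $t$ are parallel to $q$. If
$v\ne0$, at most two values of $t$ make $q$ parallel to $v$. Remove these
values from $C$.

There remain $t\in C$ and $\zeta\in T_tC$ with $\zeta$ not parallel to
$q$. This is clear if $N\ge4$. If it failed for $N=3$, then $q$ would be
tangent to the curve $C$ everywhere. We would get $t\cdot q=0$, so
$t\cdot u$ would be constant on $C$, and hence $q\cdot u=0$. These two
equations give $q=0$, which is excluded.

\emph{Step 4: degrees.}
The fiber $\pi^{-1}(t)$ is a round sphere in a hyperplane perpendicular
to $q$. Choose a great circle of it which meets $K$, and on which
$s\cdot t$, $s\cdot\zeta$ and (if $v\ne0$) $s\cdot v$ are non-constant.
Regard the factors in \eqref{E:degree} as trigonometric polynomials on
this circle.

Both $t\cdot p$ and $\zeta\cdot p$ have degree $1$. Both
$s\cdot p=J+s\cdot v$ and $|p|^2$ are non-zero of degree $\epsilon$,
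where $\epsilon=1$ if $v\ne0$ and $\epsilon=0$ if $v=0$. So
\eqref{E:degree} holds on an arc, and thus on the whole circle. But its
left side has degree $\epsilon+2$, and its right side has degree at most
$\epsilon+1$. This contradiction rules out $K$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $i$ be a free site of degree at least $2$, and let $j$ be adjacent to
$i$. By Lemma~\ref{L:local}, almost every $\{i,j\}$-fiber has $u\neq0$
and admissible $e$. Proposition~\ref{P:propagate} shows that $\{i,j\}$ is
free, and so $j$ is free.

The site $o$ is free by hypothesis. The interior sites of a shortest path
starting at $o$ have degree at least $2$. So all consecutive pairs on
such a path are free, and Proposition~\ref{P:pairs} applies.
\end{proof}

\section{The Dynamics at a Leaf}\label{S:leaf}

Assume the hypotheses of Theorem~B. Let $\ell$ be the leaf and let $o$ be
its neighbor. The graph contains a geodesic with at least $7$ vertices.
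The neighborhoods of two adjacent sites meet this geodesic within $4$
consecutive vertices, so the system is roomy. Our goal is to show that
$o$ is free for every invariant function $f$.

Rescale $H$ so that $J_{o\ell}=1$, and put $s=s_o$ and $t=s_\ell$. Then
\eqref{E:pair} holds with $J=1$ and $v=0$.

\subsection{The Invariant Tori}
Fix $u\ne0$ and put
\[
U=|u|,\qquad x=s\cdot t,\qquad a=s\cdot u,\qquad c=t\cdot u,\qquad e=x+a .
\]
The Gram determinant of $s,t,u$ is
\[
G=P(x)-(c-xa)^2,\qquad P(x)=(1-x^2)\bigl(U^2-(e-x)^2\bigr).
\]
Suppose $G>0$, and orient the $3$-space $W=\spn(s,t,u)$. Both involutions
preserve $W$, $e$ and $G$, and both reverse the orientation of the basis
$(s,t,u)$. For fixed $e$ they act on the $(x,c)$-plane by
\begin{equation}\label{E:reduced}
\sigma_t:\ c\longmapsto 2x(e-x)-c,\qquad
\sigma_s:\ x\longmapsto\frac{2e(1+c)}{|q|^2}-x,
\end{equation}
where $|q|^2=1+U^2+2c$.

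On the interval where $|x|<1$ and $|e-x|<U$, the function $\log P$ has
negative second derivative. So $P$ has a single critical point there, a
non-degenerate maximum with value $P_{\max}(U,e)$. The parameter domain
\[
\mathcal P=\{(U,e,G)\mid U>0,\ |e|<1+U,\ 0<G<P_{\max}(U,e)\}
\]
is connected. Each of its points determines a single smooth oval in the
strip $|x|<1$.

Let $\Tor^+$ and $\Tor^-$ be the sets of pairs $(s,t)$ in $W$ with given
$e$ and $G$ and with positive, respectively negative, orientation. Each
is a torus. Its coordinates are a point of the oval and the longitude
$\varphi$ of $s$ about the axis $u$. Also $\sigma_t\Tor^+=\Tor^-$.

Both maps \eqref{E:reduced} reverse $dx\wedge dc$. Hence
$T=\sigma_s\sigma_t$ commutes with the Hamiltonian flow of $G$ in the
plane. Let $\vartheta\in\R/2\pi\Z$ be the normalized time of this flow on
the oval. Since $T$ also commutes with the rotations of $W$ about $u$, it
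acts on $\Tor^+$ by
\begin{equation}\label{E:skew}
(\vartheta,\varphi)\longmapsto
\bigl(\vartheta+\alpha,\ \varphi+\psi(\vartheta)\bigr).
\end{equation}
The increment $\psi$ is an analytic function of $(U,x,a,c)$ on the
contractible set $\{U>0,\ |x|<1,\ G>0\}$. So we may take $\psi$ to be
real valued. Let $\beta$ be its mean with respect to $\vartheta$. Then
$\alpha$ and $\beta$ are analytic on $\mathcal P$.

\subsection{The Frequencies}
\begin{prop}\label{P:twist}
For almost every point of $\mathcal P$, the map $T$ is ergodic on
$\Tor^+$.
\end{prop}
\begin{proof}
As $G$ increases to $P_{\max}$, the oval shrinks to a common fixed point
of the maps \eqref{E:reduced}. Then $\alpha$ tends to the rotation angle
$\alpha_0$ of the linearization of their product at that point, and
$\beta$ tends to the value $\beta_0$ of $\psi$ there. The convergence is
locally uniform in $(U,e)$.

At the fixed point, $c=xa$ and $P'(x)=0$. Take $0<x<1$ and $a>0$. These
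equations give
\[
U^2=a^2+\frac{a(1-x^2)}{x},\qquad |q|^2=\frac{(a+x)(1+ax)}{x}.
\]
So we may use the position $(x,a)$ of the fixed point as coordinates in
place of $(U,e)$.

The linearizations of \eqref{E:reduced} are
\[
\delta c\longmapsto2(a-x)\,\delta x-\delta c,\qquad
\delta x\longmapsto\frac{2(a-x)}{|q|^2}\,\delta c-\delta x .
\]
Their product has trace $4(a-x)^2/|q|^2-2$. Hence
\[
\cos^2\frac{\alpha_0}2=\frac{x(a-x)^2}{(a+x)(1+ax)} .
\]

Let $s'$ be the image of $s$ under $T$. Over the fixed point we have
$s'\cdot u=a$ and $s\cdot s'=2e^2/|q|^2-1$. Therefore
\[
\Bigl(1-\frac{a^2}{U^2}\Bigr)(1-\cos\beta_0)
=1-s\cdot s'=\frac{2(1-x^2)}{1+ax},
\]
which gives $\cos^2(\beta_0/2)=x^2/(1+ax)$. With $r=a/x$ we obtain
\[
\frac{\cos^2(\alpha_0/2)}{\cos^2(\beta_0/2)}=\frac{(r-1)^2}{r+1},\qquad
\cos^2\frac{\beta_0}2=\frac{x^2}{1+rx^2}.
\]
The first expression is a non-constant function of $r$ alone. The second
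has positive derivative in $x$. Thus $(U,e)\mapsto(\alpha_0,\beta_0)$ is
a diffeomorphism on some small disk.

By degree theory, a uniformly close map of that disk has an image with
interior. So the image of $(\alpha,\beta)$ has interior. By Sard's
theorem this map has rank $2$ somewhere, and by analyticity it has rank
$2$ almost everywhere on $\mathcal P$.

Consequently, for almost every parameter, $\alpha/2\pi$ is Diophantine
and $2\pi,\alpha,\beta$ are rationally independent. Fourier series then
give a smooth solution $\chi$ of
$\psi(\vartheta)-\beta=\chi(\vartheta+\alpha)-\chi(\vartheta)$. Replacing
$\varphi$ by $\varphi-\chi(\vartheta)$ turns \eqref{E:skew} into the
ergodic translation by $(\alpha,\beta)$.
\end{proof}

Since $o$ has at least two neighbors besides $\ell$, the function $U$ is
not constant. Hence $(U,e,G)$ is almost everywhere a submersion, as a
function of $s_o$ and the spins adjacent to it. The sets
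$\Tor^+\cup\Tor^-$ fiber an open subset of $\Sigma$ of full measure.
Proposition~\ref{P:twist} and Lemma~\ref{L:local} now give the following.

\begin{cor}\label{C:tori}
An invariant function $f$ is constant almost everywhere on almost every
set $\Tor^+\cup\Tor^-$ in $\Sigma$.
\end{cor}

\subsection{The Mirror Symmetry}
Write $y^\perp$ for the component of $y\in\R^N$ perpendicular to $s$. Let
$\tau$ be the involution which reflects $t^\perp$ about the axis
$u^\perp$, and which fixes $s\cdot t$ and all the other spins. It
preserves $H$ and $\mu$. It also preserves $W,x,a,c$, and it exchanges
$\Tor^+$ and $\Tor^-$. By Corollary~\ref{C:tori},
\[
f\circ\tau=f\quad\text{almost everywhere.}
\]
The point of $\tau$ is that it moves only the leaf, and so do many of its
conjugates.

\begin{lemma}\label{L:axes}
Let $l_0,\dots,l_{m-1}$ be lines spanning $\R^m$, where $m\ge2$. Suppose
that none is perpendicular to $l_0$, and that the angle between $l_0$ and
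$l_1$ is an irrational multiple of $\pi$. Then the closed group generated
by the reflections about these axes contains $\SO(m)$.
\end{lemma}
\begin{proof}
Put $V_k=l_0+\dots+l_{k-1}$. The product of the first two reflections
generates a dense subgroup of $\SO(V_2)$. Suppose the group contains
$\SO(V_k)$, with $2\le k<m$. The line $l_k$ neither lies in $V_k$ nor is
perpendicular to it. So the reflection about $l_k$ moves $V_k$ to a
different hyperplane $V_k'$ of $V_{k+1}$. Since $\mathfrak{so}(k)$ is a
maximal subalgebra of $\mathfrak{so}(k+1)$, the groups $\SO(V_k)$ and
$\SO(V_k')$ generate $\SO(V_{k+1})$.
\end{proof}

\begin{prop}\label{P:leaf}
The leaf $\ell$ is free for $f$.
\end{prop}
\begin{proof}
Put $m=N-1$. Choose a geodesic $o=i_0,i_1,\dots,i_{N+2}$ which avoids
$\ell$. Let $g_0$ be the identity, and put
\[
g_k=\sigma_{i_1}\circ\dots\circ\sigma_{i_k},\qquad 1\le k\le m-1 .
\]
These maps move neither $s$ nor $t$, and their action on the other spins
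does not depend on $t$. Hence $g_k^{-1}\tau g_k$ moves only $t$. It
reflects $t^\perp$ about the axis $l_k$ spanned by $(u\circ g_k)^\perp$,
and it preserves $f$.

We claim that these axes satisfy the hypotheses of Lemma~\ref{L:axes} in
$s^\perp$, almost everywhere. Fix a unit vector $\nu$. Consider
configurations $s_j=\nu+\varepsilon y_j+O(\varepsilon^2)$, with
$y_j\perp\nu$ and $s_o=\nu$. To first order, $\sigma_j$ acts by
\[
y_j\longmapsto
2\,\frac{\sum_{j'\sim j}J_{jj'}\,y_{j'}}{\sum_{j'\sim j}J_{jj'}}-y_j .
\]
Therefore
\[
(u\circ g_k)^\perp=\varepsilon\sum_j\gamma_{kj}\,y_j+O(\varepsilon^2)
\]
for certain scalars $\gamma_{kj}$. We have $\gamma_{kj}=0$ when $j$ is at
distance more than $k+1$ from $o$. The variable $y_{i_{k+1}}$ reaches $u$
only through $i_k,\dots,i_1$ in turn, so its coefficient is positive. The
rows of $(\gamma_{kj})$ are thus linearly independent. So the $m$ vectors
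$\sum_j\gamma_{kj}y_j$ can be prescribed arbitrarily in $\nu^\perp$.

It follows that the Gram determinant of the vectors $(u\circ g_k)^\perp$,
and their inner products with $u^\perp$, are non-zero rational functions.
It also follows that the squared cosine of the angle between $l_0$ and
$l_1$ is a non-constant rational function. These functions involve only
the spins within distance $N-1$ of $o$. The edge $i_Ni_{N+1}$ avoids
those spins, so Lemma~\ref{L:local} proves the claim.

An $\ell$-fiber is a round sphere in the variable $t^\perp$. The
orthogonal maps preserving a bounded measurable function on a sphere form
a closed group. By Lemma~\ref{L:axes}, on almost every fiber this group
contains $\SO(N-1)$. Hence $f$ is constant there.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
Consider a typical $\{o,\ell\}$-fiber, on which $u$ and $e$ are fixed. By
Proposition~\ref{P:leaf} we have $f=F(s)$ on it, where $F$ is defined on
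the band
\[
\mathcal A=\{s\in S^{N-1}\mid |e-s\cdot u|<1\}.
\]
The torus $\Tor^+$ with data $(W,G)$ projects to the $s$-sphere by a
local diffeomorphism over the set
\[
\{s\in\mathcal A\cap W\mid P(e-s\cdot u)>G\}.
\]
By Corollary~\ref{C:tori}, $F$ is constant almost everywhere on this set,
for almost every $(W,G)$. Let $G$ decrease to $0$. Then $F$ is constant
almost everywhere on $\mathcal A\cap W$, for almost every $3$-space $W$
containing $u$.

Apply Fubini's theorem to the map $(s,\tilde s)\mapsto\spn(u,s,\tilde s)$.
It gives $F(s)=F(\tilde s)$ for almost every pair of points of
$\mathcal A$. Thus $\{o,\ell\}$ is free, and so is $o$. Theorem~C
completes the proof.
\end{proof}

\section{The Action of $\Gamma$ on the Energy Levels}

It remains to understand the connected components of the levels, and to
pass from the group to the algorithm.

\subsection{Connected Levels}
The second variation argument in the next proof is due to Markdahl,
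Thunberg and Gon\c calves~\cite{MTG}.

\begin{proof}[Proof of Theorem B(2)]
For a unit vector $\nu$, move all the spins by the flow
$\dot s_i=\nu-(\nu\cdot s_i)s_i$. Then $x_{ij}=s_i\cdot s_j$ satisfies
$\dot x_{ij}=(1-x_{ij})\,\nu\cdot(s_i+s_j)$. Differentiate again and sum
over an orthonormal basis of vectors $\nu$. This gives
\[
\sum_\nu\ddot H=-2\sum_{i\sim j}J_{ij}\,(1-x_{ij})(N-2-x_{ij}).
\]
For $N\ge3$ this is negative unless all the spins are equal. So the local
minima of $H$ form a single sphere. Every component of $\{H\le E\}$
contains a local minimum, and hence $\{H\le E\}$ is connected.

Negating the spins in one class of the bipartition replaces $H$ by $-H$.
So $\{H\ge E\}$ is also connected. Since $H_1(M)=0$, the Mayer--Vietoris
sequence shows that each regular level is connected. Part (1) now gives
ergodicity.
\end{proof}

\subsection{The Principal Component}
For planar spins the levels can be disconnected, because twisted
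configurations can be local minima.

\begin{proof}[Proof of Theorem A(2)]
Put $n=L^d$, so that $|H|\le dn$. Let $E$ be a regular value with
$|E|<dn-4d$. Let $\Omega^-$ be the component of $\{H\le E\}$ containing
the circle of global minima. Let $\Omega^+$ be the component of
$\{H\ge E\}$ containing the circle of global maxima. Define
\[
\Sigma_E^*=\Omega^-\cap\Omega^+ .
\]
This is a union of components of $\Sigma_E$. For all other $E$, let
$\Sigma_E^*$ be empty.

Rotating one spin of a global minimum raises $H$ by at most $4d$. So
$H_1(M)$ is generated by loops which miss $\Sigma_E$. If $\Sigma_E^*$ had
two components, a loop could pass from $\Omega^-$ to $\Omega^+$ through
one of them and return through the other. It would have intersection
number $\pm1$ with each, which is impossible. Hence $\Sigma_E^*$ is
connected or empty.

The points $\omega$ and $\sigma_i\omega$ are joined by two arcs of the
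$i$-th circle. One lies in $\{H\le E\}$ and the other in $\{H\ge E\}$. So
$\Gamma$ preserves $\Sigma_E^*$, and it is ergodic there by part (1).

Now let $\omega$ have energy $E$, and put
\[
\Delta(\omega)=\sum_{i\ \mathrm{even}}\bigl(|h_i|-s_i\cdot h_i\bigr).
\]
Turning each even spin toward its field lowers $H$ monotonically by
$\Delta(\omega)$. Next turn all the spins to one fixed direction, one at
a time and in lexicographic order. The set of finished sites always has
at most $2dL^{d-1}$ boundary edges, and the edges inside it have minimal
energy. So $H$ stays at most $E-\Delta(\omega)+8dL^{d-1}$ during this
second stage. If $\Delta(\omega)>8dn/L$, it follows that $E>-dn+4d$ and
that $\omega$ is joined to a global minimum within $\{H\le E\}$.

Choose at least $\rho n$ even sites with disjoint closed neighborhoods,
where $\rho=\rho(d)>0$. Under the uniform measure on $M$, the
corresponding terms of $\Delta$ are independent copies of a random
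variable $\eta$. It is positive almost surely, and its law does not
depend on $L$. By Markov's inequality,
\[
\operatorname{Prob}\,(\Delta\le8dn/L)\le
\exp(8dn)\,\bigl(\mathbb E\exp(-L\eta)\bigr)^{\rho n},
\]
and $\mathbb E\exp(-L\eta)\to0$ as $L\to\infty$. Negating the even spins
gives the same bound for $\Omega^+$. The critical levels form a null set.
At inverse temperature $\kappa$, the Gibbs density is at most
$\exp(2\kappa dn)$. The stated estimate follows.
\end{proof}

\subsection{Time Averages}
\begin{cor}\label{C:scan}
Let $C$ be a non-empty regular level as in Theorem~B(2), or a non-empty
component $\Sigma_E^*$ as in Theorem~A(2). Let $j_1,j_2,\dots$ be
independent uniformly distributed sites, and let $F\in L^1(C,\mu)$. For
$\mu$-almost every $\omega\in C$, almost surely
\[
\frac1k\sum_{r=1}^kF(\sigma_{j_r}\cdots\sigma_{j_1}\omega)
\longrightarrow\frac1{\mu(C)}\int_CF\,d\mu .
\]
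\end{cor}
\begin{proof}
The normalized measure $\mu|_C$ is stationary for this Markov chain. The
transition operator is the average of the unitary operators $\sigma_i$ on
$L^2(C,\mu)$. By strict convexity, a function which it fixes is fixed by
every $\sigma_i$, and is therefore constant. So the chain is ergodic, and
Birkhoff's theorem applies.
\end{proof}

Two examples show that some hypothesis on the graph is needed. On a cycle
with equal couplings, $\sigma_i$ exchanges the energies of the two edges
at $i$. Every symmetric function of the edge energies is then invariant.
On any graph with at most $N$ vertices, the Gram determinant of all the
spins is a non-constant invariant on $M$. Thus the size of the graph in
Theorem~B must grow with $N$.

\end{document}
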